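\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage{tikz}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\lra}{\leftrightarrows}
\newcommand{\e}{\mathbb{E}}

\title{Roundtrip All-Pairs Shortest Paths via Knockout Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the approximation of all-pairs roundtrip distances in directed graphs with nonnegative weights. Chechik and Lifshitz recently achieved stretch $3$ with a combinatorial algorithm whose expected running time is $\widetilde O(n^2+\min\{m\sqrt n,\,m^{1/3}n^{5/3}\})$. We give a short, self-contained proof of their theorem, including its guarantee for one-way distances.

The main change is the choice of pivots. In place of an adaptive sampling process analyzed by a recurrence, we take the winners of knockout tournaments on a random sample. The probabilistic analysis then reduces to one fact: in a bracket of $q$ random players, each position wins with probability $1/q$. The proof needs no degree reduction and no local sets of centers, and it gives expected time $O(n^2\log n+\min\{m\sqrt n,\,m^{1/3}n^{5/3}\})$.
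\end{abstract}

\section{Introduction}

The \emph{All-Pairs Shortest Paths} (APSP) problem asks for all distances in a weighted graph with $n$ vertices and $m$ edges. For undirected graphs, Cohen and Zwick~\cite{CZ01} showed that stretch $3$ is attainable in $\widetilde O(n^2)$ time, where $\widetilde O$ suppresses powers of $\log n$. For directed graphs, any finite stretch reveals the transitive closure, which is as hard to compute as a Boolean matrix product~\cite{FM71}.

\paragraph{Roundtrip Distances}
Cowen and Wagner~\cite{CW00} proposed measuring a directed graph by the \emph{roundtrip distance} $d(v\lra u)=d(v\to u)+d(u\to v)$. Roditty, Thorup, and Zwick~\cite{RTZ08} proved that $O(n^{3/2})$ edges suffice to preserve it within a factor of $3$. Harbuzova, Jin, Vassilevska Williams, and Xu~\cite{HJVX24} constructed such a spanner in $\widetilde O(m\sqrt n)$ time. Chechik and Lifshitz~\cite{CL26} then gave the stretch-$3$ APSP algorithm that is the subject of this paper.

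\paragraph{Pivots and Centers}
Chechik, Liu, Rotem, and Sidford~\cite{CLRS20} used a few sampled vertices per source to truncate searches in directed graphs. Chechik and Lifshitz~\cite{CL21} found the elimination inequality~\eqref{eq:elim} below, together with the tournament structure that makes sampling effective. Harbuzova et al.~\cite{HJVX24} derived a one-way stretch bound from that inequality by measuring all distances in the input graph.

The algorithm of~\cite{CL26} uses elimination twice. Sampled \emph{centers} delete edges, and $O(\log n)$ \emph{pivots} per source truncate a Dijkstra search in what remains. Both are chosen over rounds with geometrically increasing sampling rates, and each choice depends on the earlier ones. The main work is to bound how many vertices survive this process~\cite[Appendix~A]{CL26}.

\subsection{Our results}

We reprove the main result of~\cite{CL26} (Theorem~1.4 together with Corollary~1.2 there), with the logarithmic factors made explicit.

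\begin{theorem}\label{th:main}
Given a directed graph with nonnegative edge weights, a randomized combinatorial algorithm computes, for every ordered pair of vertices, an estimate $\delta(v,u)$ with
\[
 d(v\to u)\le\delta(v,u)\le 2d(v\to u)+d(u\to v).
\]
Hence $\delta(v,u)+\delta(u,v)$ approximates $d(v\lra u)$ with stretch $3$. These bounds hold for every outcome of the random choices, and the expected running time is
\[
 O\bigl(n^2\log n+\min\{m\sqrt n,\ m^{1/3}n^{5/3}\}\bigr).
\]
\end{theorem}

We keep the elimination inequality, the plan of sparsifying and then searching, and the balance of parameters from~\cite{CL26}. We replace the sampling process and its analysis, using two ingredients.

\paragraph{First ingredient: knockout pivots.}
We cut a sample of $q-1$ vertices into blocks of sizes $1,2,4,\dots,q/2$. Each source plays a knockout in every block and takes the winners as its pivots. A further random vertex that beat all the pivots would win a knockout of $q$ random players, so by symmetry this happens with probability at most $1/q$. This observation replaces the sampling rounds, the conditional halving argument, and the recurrence. It also bounds the size of the sparsified graph, so one global list of centers suffices.

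Random knockouts are a well-studied object (see, e.g.,~\cite{ACKPR17}), but we have not seen them used to select pivots. When the players are linearly ordered, the observation reduces to the familiar bound on the number of vertices closer than the nearest sample, as used by Thorup and Zwick~\cite{TZ05}.

\paragraph{Second ingredient: sampling surviving edges.}
The symmetry argument holds for any distribution. We can therefore apply the standard device of sampling by degree to the \emph{sparsified} graph, and count the edges relaxed by a search directly. In~\cite{CL26}, this count needs a degree-reduction transformation for the $m\sqrt n$ bound. For the $m^{1/3}n^{5/3}$ bound, it needs a comparison of searches in two graphs and an independence argument.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes conventions, Section~\ref{sec:pivots} develops elimination and knockout pivots, and Section~\ref{sec:apsp} proves Theorem~\ref{th:main}.

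\section{Preliminaries}\label{sec:prelim}

The input is a directed graph $G=(V,E,w)$ with $w\ge0$ and no parallel edges. The distance $d(v\to u)$ is always measured in $G$. Adding or comparing two weights, or drawing a random index, takes constant time. We implement Dijkstra's algorithm with Fibonacci heaps~\cite{FT87}, so a search that relaxes $k$ edges takes $O(k+n\log n)$ time.

\paragraph{Strong connectivity.}
For $v,u$ in different strongly connected components, $\delta(v,u)=\infty$ satisfies Theorem~\ref{th:main}. A path between two vertices of one component stays in that component, and the time bounds for the components sum to at most the bound for $G$. We may thus assume that $G$ is strongly connected and $n\ge2$. All distances are then finite, and $n\le m\le n^2$.

\section{Elimination and Knockout Pivots}\label{sec:pivots}

\subsection{Elimination}

We say that a vertex $s$ \textbf{eliminates} a walk of length $\lambda$ from $a$ to $b$ if
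\begin{equation}\label{eq:elim}
 2d(a\to s)+d(s\to b)\le 2\lambda+d(b\to s).
\end{equation}
Single edges and single vertices count as walks. Once the distances to and from $s$ are known, the condition can be checked in constant time. The following lemma is the stretch argument of~\cite{CL21,HJVX24}, stated for an arbitrary subpath.

\begin{lemma}\label{lem:detour}
Let $\pi$ be a shortest path from $v$ to $u$. If $s$ eliminates a subpath of $\pi$, then
\[
 d(v\to s)+d(s\to u)\le 2d(v\to u)+d(u\to v).
\]
\end{lemma}

\begin{proof}
Let the subpath run from $a$ to $b$, so that $\lambda=d(a\to b)$. Substituting $d(b\to s)\le d(b\to a)+d(a\to s)$ into~\eqref{eq:elim} gives
\[
 d(a\to s)+d(s\to b)\le d(a\to b)+d(a\lra b).
\]
Rerouting the subpath through $s$ therefore lengthens $\pi$ by at most $d(a\lra b)$. This is at most $d(v\lra u)$, because $\pi$ followed by a shortest path from $u$ to $v$ is a closed walk through $a$ and $b$.
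\end{proof}

\subsection{Knockout Pivots}

Fix a source $v$. We say that $x$ \textbf{beats} $y$ at $v$ if
\[
 2d(v\to x)+d(x\to y)<2d(v\to y)+d(y\to x).
\]
Two vertices cannot beat each other, but the relation need not be transitive. Since a walk from $v$ to $x$ has length at least $d(v\to x)$, negating~\eqref{eq:elim} shows that
\begin{equation}\label{eq:survive}
 \text{if $s$ fails to eliminate some walk from $v$ to $x$, then $x$ beats $s$ at $v$.}
\end{equation}

A \emph{knockout} is played on a list of vertices whose length is a power of two. The entries are placed, in order, on the leaves of a complete binary tree. At each internal node, the winners of the two subtrees play a match. The one that beats the other at $v$ advances; if neither does, a fair coin decides.

Let $q$ be a power of two, and let $S=(s_1,\dots,s_{q-1})$ be a list of vertices, possibly with repetitions. Cut $S$ into consecutive blocks of sizes $1,2,4,\dots,q/2$ and play a knockout in each block. The winners form the set $P(v)$ of \textbf{pivots} of $v$, so $|P(v)|\le\log_2q$. Given the distances to and from the vertices of $S$, this takes $O(q)$ time. Let
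\[
 B(v)=\{x\in V:\ x\text{ beats every }p\in P(v)\text{ at }v\}.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=0.65cm]
 \node[below=3pt] at (0,0) {$x$};
 \foreach \k in {1,...,7} {\node[below=3pt] at (\k,0) {$s_{\k}$};}
 \foreach \k in {0,2,4,6} {\draw (\k,0) -- (\k+0.5,1) -- (\k+1,0);}
 \foreach \k in {0,4} {\draw (\k+0.5,1) -- (\k+1.5,2) -- (\k+2.5,1);}
 \draw (1.5,2) -- (3.5,3) -- (5.5,2);
 \draw[very thick,purple] (0,0) -- (0.5,1) -- (1.5,2) -- (3.5,3);
 \fill (1,0) circle (3pt);
 \fill (2.5,1) circle (3pt);
 \fill (5.5,2) circle (3pt);
\end{tikzpicture}
\caption{Lemma~\ref{lem:knockout} for $q=8$. The three pivots (black dots) are the opponents awaiting an extra player $x$ on its way to the root.}
\label{fig:bracket}
\end{figure}

\begin{lemma}\label{lem:knockout}
If the entries of $S$ are drawn independently from a distribution $\mu$ on $V$, then
\[
 \e\bigl[\mu(B(v))\bigr]\le 1/q .
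\]
\end{lemma}

\begin{proof}
Draw one more vertex $x$ from $\mu$, independently, so that $\e[\mu(B(v))]=\Pr[x\in B(v)]$. Extend the knockouts already played to a single knockout on $(x,s_1,\dots,s_{q-1})$. The blocks are exactly the subtrees hanging off the path from the first leaf to the root (Figure~\ref{fig:bracket}). Hence, if $x\in B(v)$, the first leaf wins.

The entries are independent and identically distributed, and a match treats its two sides alike. The experiment is therefore invariant under exchanging the two subtrees of any node. Such exchanges carry any leaf to any other, so each of the $q$ leaves wins with probability $1/q$.
\end{proof}

\section{Centers, Pivots, and the $3$-APSP Approximation}\label{sec:apsp}

\subsection{Construction Overview}

Algorithm~\ref{alg:main} has two parameters $c,q\le 2n$, both powers of two. It samples $c-1$ centers and deletes the edges they eliminate, leaving a graph $H$. It then samples the tails of $q-1$ edges of $H$. Each source selects its pivots from this second sample and runs a search in $H$ that never extends a path eliminated by one of them.

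\medskip
\begin{algorithm}[H]
\SetAlgoNoEnd
\DontPrintSemicolon
\caption{Roundtrip APSP with knockout pivots}
\label{alg:main}
\KwIn{A strongly connected graph $G=(V,E,w)$ with $w\ge0$, and parameters $c,q$.}
\KwOut{An estimate $\delta(v,u)$ for every ordered pair.}

Draw a list $C$ of $c-1$ independent uniform vertices, the \emph{centers}. Compute the distances in $G$ to and from each of them.\;

Let $H$ be the graph on $V$ formed by the edges of $G$ that no center eliminates.\;

Draw $q-1$ independent uniform edges of $H$, and let $S$ be the list of their tails (any $q-1$ entries will do if $H$ has no edges). Compute the distances in $G$ to and from each vertex of $S$.\;

\ForEach{$v\in V$}{
 Compute the pivots $P(v)$ from $S$.\;

 Run Dijkstra from $v$ in $H$, with labels $\lambda(\cdot)$. When a vertex $x$ is extracted, relax its outgoing edges only if no pivot in $P(v)$ eliminates the path of length $\lambda(x)$ found from $v$ to $x$. Unreached vertices keep the label $\infty$.\;

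 For every $u\in V$, set
 $\displaystyle\delta(v,u)\gets\min\Bigl\{\lambda(u),\ \min_{s\in C\cup P(v)}\bigl(d(v\to s)+d(s\to u)\bigr)\Bigr\}$.\;
}
\end{algorithm}

\subsection{Analysis}

We treat the stretch first and the running time second.

\begin{lemma}\label{lem:stretch}
For all $v,u\in V$, we have $d(v\to u)\le\delta(v,u)\le 2d(v\to u)+d(u\to v)$.
\end{lemma}

\begin{proof}
Every finite label or estimate is the length of a walk in $G$, which gives the lower bound. Let $\pi$ be a shortest path from $v$ to $u$. If a vertex of $C\cup P(v)$ eliminates a subpath of $\pi$, Lemma~\ref{lem:detour} gives the upper bound.

Otherwise $\pi\subseteq H$, and no pivot of $v$ eliminates a prefix of $\pi$. We claim that every $x$ on $\pi$ ends with $\lambda(x)=d(v\to x)$. This holds for $x=v$. Suppose that it holds for $x$, and let $(x,y)$ be the next edge of $\pi$. Weights are nonnegative, so $x$ has its final label when it is extracted. The test at $x$ is thus the test of a prefix of $\pi$, and it passes. The edge $(x,y)$ is relaxed, giving $\lambda(y)=d(v\to y)$. By induction, $\delta(v,u)=d(v\to u)$.
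\end{proof}

\begin{lemma}\label{lem:edges}
The search from any source $v$ relaxes at most $\min\{m,n^2/c\}/q$ edges in expectation.
\end{lemma}

\begin{proof}
Fix a vertex $a$. If $(a,b)\in E(H)$, then by~\eqref{eq:survive} the vertex $b$ beats every center at $a$. In particular, it beats the pivots that $a$ would select from the list $C$. By Lemma~\ref{lem:knockout}, applied to $C$ with the uniform distribution, the expected number of such $b$ is at most $n/c$. Summing over $a$ and using $H\subseteq G$, we obtain
\[
 \e\bigl[|E(H)|\bigr]\le\min\{m,n^2/c\}.
\]

Now condition on $H$. If it has no edges, none is relaxed. Otherwise, let $\mu$ be the distribution of the tail of a uniform edge of $H$. By~\eqref{eq:survive}, every edge relaxed by the search from $v$ has its tail in $B(v)$. Exactly $|E(H)|\cdot\mu(B(v))$ edges of $H$ have their tail there, and by Lemma~\ref{lem:knockout} this number has expectation at most $|E(H)|/q$. Averaging over $H$ proves the lemma.
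\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{lem:stretch} gives the bounds on $\delta$. The distances to and from $C$ and $S$ take $O((c+q)(m+n\log n))$ time, forming $H$ takes $O(cm)$, and the knockouts take $O(qn)$. Each search spends $O(n\log n)$ time on extractions and pivot tests, plus constant amortized time per relaxed edge. Filling in $\delta$ takes $O(n^2(c+\log n))$ time. By Lemma~\ref{lem:edges}, the expected total is
\[
 O\Bigl(n^2\log n+cn^2+qm+\frac nq\min\Bigl\{m,\frac{n^2}{c}\Bigr\}\Bigr).
\]
The choice $c=1$, $q=\sqrt n$ gives $O(n^2\log n+m\sqrt n)$. The choice $c=(m/n)^{1/3}$, $q=n^{5/3}/m^{2/3}$ gives $O(n^2\log n+m^{1/3}n^{5/3})$, since then
\[
 cn^2=qm=\frac{n^3}{cq}=m^{1/3}n^{5/3}.
\]
As $n\le m\le n^2$, these values of $c$ and $q$ lie in $[1,n]$, and rounding them up to powers of two affects only constant factors. We run the algorithm with the better of the two choices.
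\end{proof}

\end{document}
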